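\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Bogomolov-Sommese type vanishing for $F$-split threefolds]{A short proof of Bogomolov-Sommese type vanishing for $F$-split threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{cl}{Claim}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give an elementary proof that, in every positive characteristic, an invertible subsheaf of the cotangent bundle of a smooth projective $F$-split threefold has Iitaka dimension at most zero. This contains Kawakami's theorem on globally $F$-regular threefolds. The proof uses neither the minimal model program nor the theory of semistable sheaves.
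\end{abstract}

\maketitle

\section{Introduction}

On a complex projective manifold, a line bundle that embeds into a sheaf of differential forms cannot be very positive. The classical statement is the following.

\begin{thm}[Bogomolov-Sommese vanishing, \cite{Bog}, \cite{SS85}]\label{BS}
If $X$ is a smooth complex projective variety and $\sO_X(D)\subset\Omega^i_X$ is an invertible subsheaf, then $\kappa(X,D)\leq i$.
\end{thm}

In characteristic $p$, this bound can be violated even by surfaces that lift to the Witt vectors \cite[Example 1]{Lan15a}. Kawakami asked whether a Frobenius splitting restores it \cite[Question 1.2]{Kaw21}, and he obtained the following result.

\begin{thm}[{\cite[Theorem 1.3]{Kaw21}}]\label{Kaw}
On a smooth projective globally $F$-regular threefold $X$ over a perfect field of characteristic $p$, an invertible subsheaf $\sO_X(D)\subset\Omega_X$ satisfies $\kappa(X,D)\leq 1$ when $p>3$, and $\kappa(X,D)\leq 0$ when $p>7$.
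\end{thm}

His proof runs the minimal model program and then treats each type of Mori fiber space separately, using the Cartier operator, an extension theorem for differential forms, and results on separable rational connectedness.

Recently, Jovinelly-Lehmann-Riedl \cite[Theorem 3.6]{JLRa} proved that on a projective $F$-split variety of any dimension, every quotient of the tangent sheaf has pseudo-effective first Chern class. This gives the simplest proof of Theorem \ref{Kaw} that we know of in the literature. They first apply Ekedahl's correspondence and canonical bundle formula \cite{Eke} to translate questions on foliations into questions on purely inseparable covers. They then show, by induction on the rank, that all semistable sheaves are strongly semistable. This step uses Cartier descent and the tensor product theorem of Ramanan-Ramanathan (\cite{RR84}, \cite[Corollary 5.18]{JLRb}), which rests on geometric invariant theory. Finally, they apply these results to the Harder-Narasimhan filtration of the tangent sheaf.

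The purpose of this paper is to prove Theorem \ref{Kaw}, in the following stronger form, without any of these tools.

\begin{thm}[Theorem \ref{main}]\label{mainintro}
Let $X$ be a smooth projective $F$-split threefold over a perfect field of characteristic $p>0$. Then $\kappa(X,D)\leq 0$ for every $i$ and every invertible subsheaf $\sO_X(D)\subset\Omega^i_X$.
\end{thm}

Globally $F$-regular varieties are $F$-split, so both assertions of Theorem \ref{Kaw} follow. We deduce Theorem \ref{mainintro} from an inequality between degrees.

\begin{thm}[Theorem \ref{key}]\label{keyintro}
Let $X$ be as in Theorem \ref{mainintro} and $H$ an ample divisor. Then $c_1(\sG)\cdot H^2\leq -K_X\cdot H^2$ for every coherent subsheaf $\sG\subset T_X$.
\end{thm}

To prove it, we take a counterexample $\sG$ of the largest possible degree. Since $\dim X=3$, either $\sG$ or $T_X/\sG$ has rank one. Comparing degrees of line bundles is then enough to see that $\sG$ is closed under Lie brackets and $p$-th powers. For such a sheaf, the splitting $\sigma$ gives an explicit nonzero section of $\det(T_X/\sG)^{\otimes(p-1)}$, namely
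\[
\sigma\circ(v_1\cdots v_r)^{p-1}
\]
for a suitable local frame $v_1,\dots,v_r$ of $\sG$. This is a contradiction. Beyond basic facts on divisors and differentials, we quote only the isomorphism \eqref{dual} and the two classical identities \eqref{JH}.

Theorems \ref{mainintro} and \ref{keyintro} are consequences of \cite[Theorem 3.6]{JLRa}. Our contribution is the proof, which does not recover that theorem in higher dimensions. The idea that an extremal subsheaf of $T_X$ is a $p$-closed foliation goes back to Miyaoka \cite{Miy}, and its use on $F$-split varieties is due to \cite{JLRa}. Proposition \ref{fol} is an explicit counterpart of \cite[Lemma 3.1]{JLRa}. Splittings are also composed with iterated derivations in \cite[Section 3]{Kaw26}, by means of an operator of Bezrukavnikov-Kaledin. The one-form in Lemma \ref{ranktwo} is a coordinate expression for the second fundamental form of the Cartier connection, which is a standard tool for testing $p$-closedness (see \cite{Lan15b}, and \cite{Zha} for rank two subsheaves on threefolds).

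\begin{notation}
The base field $k$ is perfect of characteristic $p>0$, and varieties are integral, separated and of finite type over $k$. We write $F$ for the absolute Frobenius morphism. An open subset is \emph{big} if its complement has codimension at least two. A \emph{subbundle} is a subsheaf of a vector bundle with locally free quotient. In a composite of operators, a function stands for multiplication by that function.
\end{notation}

\section{Preliminaries}

\subsection{Degrees of sheaves}
Fix a smooth projective threefold $X$ and an ample divisor $H$. A torsion-free coherent sheaf $\sE$ on a big open subset of $X$ is locally free on a smaller big open subset. There $\det\sE$ is the restriction of some $\sO_X(D)$, unique up to isomorphism, and we put $\deg\sE=D\cdot H^2\in\mathbb{Z}$. The degree is additive in short exact sequences and does not change when we shrink the big open subset. A line bundle with a nonzero section has nonnegative degree.

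\begin{lem}\label{deg}
For torsion-free coherent sheaves on big open subsets $U\subset X$, the following hold.
\begin{enumerate}
\item If $\sE\subset\sE'$ have the same rank, then $\deg\sE\leq\deg\sE'$.
\item If $\varphi\colon\sE\to\sL$ is a nonzero map to a line bundle, then $\deg\Ker\varphi\geq\deg\sE-\deg\sL$.
\item The degrees of the subsheaves of $T_U$ are bounded above, independently of $U$.
\end{enumerate}
\end{lem}
\begin{proof}
Taking determinants gives (1), and (2) is (1) applied to the image of $\varphi$. For (3), choose $m>0$ such that $\Omega_X(mH)$ is globally generated. Then $T_X$ embeds into $\sO_X(mH)^{\oplus N}$ for some $N$. A subsheaf of rank $r$ embeds into $\sO_U(mH)^{\oplus r}$ by a coordinate projection, so its degree is at most $3mH^3$.
\end{proof}

\subsection{$F$-split and globally $F$-regular varieties}

\begin{defn}[\cite{MR85}, \cite{Smi}]
A normal variety $X$ is \emph{$F$-split} if there is an $\sO_X$-linear map $\sigma\colon F_*\sO_X\to\sO_X$ with $\sigma(1)=1$. It is \emph{globally $F$-regular} if, for each effective divisor $E$, the map $\sO_X\to F^e_*\sO_X(E)$ splits for some $e\geq1$.
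\end{defn}

The map $\sO_X\to F^e_*\sO_X$ factors through $F_*\sO_X$, so a globally $F$-regular variety is $F$-split. Open subsets of $F$-split varieties are $F$-split.

Let $U$ be a smooth variety, and let a function $g$ act on $\sHom(F_*\sO_U,\sO_U)$ by $\varphi\mapsto\varphi\circ g$. With this module structure, there is an isomorphism
\begin{equation}\label{dual}
\sHom(F_*\sO_U,\sO_U)\cong\sO_U((1-p)K_U)=(\det T_U)^{\otimes(p-1)}
\end{equation}
(see \cite{MR85} or \cite[Section 1.3]{BK}).

\subsection{Brackets and $p$-th powers of vector fields}\label{vf}
Let $U$ be a smooth variety, $\sG\subset T_U$ a subbundle, and $\sQ=T_U/\sG$. By the Leibniz rule, the Lie bracket induces an $\sO_U$-linear map
\[
\beta\colon\textstyle\bigwedge^2\sG\to\sQ,
\]
which vanishes exactly when $\sG$ is closed under brackets. For vector fields $v,w$ and a function $g$, the formulas of Jacobson \cite[V.7]{Jac} and Hochschild \cite[Theorem 25.5]{Mat} read
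\begin{equation}\label{JH}
\begin{aligned}
(v+w)^p&=v^p+w^p+(\text{a Lie polynomial in $v$ and $w$}),\\
(gv)^p&=g^pv^p+(gv)^{p-1}(g)\,v.
\end{aligned}
\end{equation}
Hence, if $\beta=0$, the map
\[
\psi\colon\sG\to\sQ,\qquad v\mapsto v^p \bmod \sG
\]
is \emph{$p$-linear}: it is additive and $\psi(gv)=g^p\psi(v)$. We call $\sG$ a \emph{$p$-closed foliation} if $\beta=0$ and $\psi=0$. Note that a $p$-linear map from a line bundle $\sL$ to $\sQ$ is the same as an $\sO_U$-linear map $\sL^{\otimes p}\to\sQ$.

\section{Foliations on $F$-split varieties}

In this section, we turn a Frobenius splitting into a section of a power of the normal determinant of a foliation.

\begin{prop}\label{fol}
Let $U$ be a smooth $F$-split variety and $\sG\subset T_U$ a subbundle that is a $p$-closed foliation. Then $\det(T_U/\sG)^{\otimes(p-1)}$ has a nonzero global section.
\end{prop}
\begin{proof}
Let $r$ be the rank of $\sG$. Since $\Omega_U\to\sG^*$ is surjective, near any point there are functions $x_1,\dots,x_r$ whose differentials give a frame of $\sG^*$. We call the dual frame $v_1,\dots,v_r$ of $\sG$ \emph{adapted}. The vector fields $[v_i,v_j]$ and $v_i^p$ lie in $\sG$ and kill $x_1,\dots,x_r$, so they are zero. Therefore the differential operator
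\[
\tau_v=v_1^{p-1}\cdots v_r^{p-1}
\]
satisfies $v_i\circ\tau_v=0$ for all $i$, and hence $\xi\circ\tau_v=0$ for every local section $\xi$ of $\sG$.

\begin{cl}
If $w_i=\sum_jc_{ij}v_j$ is another adapted frame, then $\tau_w=\tau_v\circ\det(c_{ij})^{p-1}$.
\end{cl}
\begin{proof}[Proof of the Claim]
Moving functions to the right by the rule $g\circ v_j=v_j\circ g-v_j(g)$, we can write
\[
\tau_w=\sum_{0\leq a_1,\dots,a_r\leq p-1}v_1^{a_1}\cdots v_r^{a_r}\circ g_a
\]
with functions $g_a$. A sum of this form is zero only if all $g_a$ are zero. Indeed, taking the commutator with $x_j$ differentiates the sum formally with respect to $v_j$. If $a$ has maximal total degree among the indices with $g_a\neq0$, then iterated commutators produce $a_1!\cdots a_r!\,g_a\neq0$.

Now $v_j\circ\tau_w=0$ and $v_j^p=0$, so $g_a=0$ whenever $a_j<p-1$. This holds for every $j$, and thus $\tau_w=\tau_v\circ g$ for a single function $g$. The correction terms in the above rule contain fewer derivations, so they do not contribute to $g$. Hence $g$ is determined by
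\[
\prod_i\Bigl(\sum_jc_{ij}t_j\Bigr)^{p-1}=g\cdot(t_1\cdots t_r)^{p-1}
\quad\text{in } k(U)[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p).
\]
The group $\mathrm{GL}_r(k(U))$ acts on this ring by linear substitutions and preserves its top degree part, the line spanned by $(t_1\cdots t_r)^{p-1}$. On this line, a substitution $t_i\mapsto t_i+\lambda t_j$ with $i\neq j$ acts trivially, and a diagonal matrix acts by $\det^{p-1}$. These elements generate the group, so $g=\det(c_{ij})^{p-1}$.
\end{proof}

Let $\sigma$ be a splitting. Derivations commute with multiplication by $p$-th powers of functions, so $\sigma\circ\tau_v$ is a local section of $\sHom(F_*\sO_U,\sO_U)$. By the claim and \eqref{dual}, the assignments $(v_1\wedge\dots\wedge v_r)^{\otimes(p-1)}\mapsto\sigma\circ\tau_v$ glue to an $\sO_U$-linear map
\[
(\det\sG)^{\otimes(p-1)}\to(\det T_U)^{\otimes(p-1)}.
\]
This map is nonzero, because $\sigma\circ\tau_v$ sends $(x_1\cdots x_r)^{p-1}$ to $\sigma\bigl((p-1)!^{\,r}\bigr)=(-1)^r$. It is the required section.
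\end{proof}

\section{Bogomolov-Sommese type vanishing for $F$-split threefolds}

We begin with the computation that takes the place of strong semistability.

\begin{lem}\label{ranktwo}
Let $\psi\colon\sG\to\sQ$ be a nonzero $p$-linear map from a rank two bundle to a line bundle on a smooth variety $U$. Then one of the following holds.
\begin{enumerate}
\item There is a nonzero map $T_U\to\sQ^{\otimes2}\otimes(\det\sG)^{\otimes(-p)}$.
\item On a big open subset, $\sG$ has a quotient line bundle $\sL$ with a nonzero map $\sL^{\otimes p}\to\sQ$.
\end{enumerate}
\end{lem}
\begin{proof}
Take local frames $v_1,v_2$ of $\sG$ and $e$ of $\sQ$, and write $\psi(v_i)=a_ie$. Consider the one-form
\[
\eta=a_1\,da_2-a_2\,da_1.
\]
Replacing $v_i$ by $\sum_jc_{ij}v_j$ and $e$ by $u^{-1}e$ replaces $a_i$ by $u\sum_jc_{ij}^pa_j$. Since $d(c_{ij}^p)=0$, this multiplies $\eta$ by $u^2\det(c_{ij})^p$. Therefore $\eta\otimes e^{\otimes2}\otimes(v_1\wedge v_2)^{\otimes(-p)}$ is independent of the frames. If it is nonzero, we obtain (1).

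Suppose that $\eta=0$. We may assume that $a_1\neq0$. Then $d(a_2/a_1)=0$, and since $k$ is perfect, $a_2/a_1=b^p$ for some $b\in k(U)$. Hence $\psi$ kills the rational section $v_2-bv_1$, and so it kills the saturated rank one subsheaf $\sR\subset\sG$ spanned by this section. The quotient $\sL=\sG/\sR$ is invertible on a big open subset, and the induced nonzero $p$-linear map $\sL\to\sQ$ gives (2).
\end{proof}

\begin{thm}\label{key}
Let $X$ be a smooth projective $F$-split threefold, and take degrees with respect to any ample divisor $H$. Then $\deg T_X\geq0$, and every coherent subsheaf of $T_X$ has degree at most $\deg T_X$.
\end{thm}
\begin{proof}
By \eqref{dual}, a splitting is a nonzero section of $(\det T_X)^{\otimes(p-1)}$, so $\deg T_X\geq0$. By Lemma \ref{deg} (3), among all subsheaves of $T_U$, for all big open subsets $U$, there is one of largest degree. We call it $\sG$ and suppose for a contradiction that $\deg\sG>\deg T_X$.

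After saturating $\sG$ (Lemma \ref{deg} (1)) and shrinking $U$, we may assume that $\sG$ is a subbundle. Putting $\sQ=T_U/\sG$, we have
\[
\deg\sG>0\qquad\text{and}\qquad\deg\sQ<0.
\]
In particular, $\sG$ has rank one or two. For any line bundle $\sL$ on a big open subset of $U$, the maximality of $\deg\sG$ has three consequences.
\begin{enumerate}
\item[(a)] If there is a nonzero map $\sL\to\sQ$, then $\deg\sL\leq0$.
\item[(b)] If there is a nonzero map $\sG\to\sL$, then $\deg\sL\geq0$.
\item[(c)] If there is a nonzero map $T_U\to\sL$, then $\deg\sL\geq\deg\sQ$.
\end{enumerate}
For (a), the map is injective, and the inverse image of $\sL$ in $T_U$ has degree $\deg\sG+\deg\sL$. For (b) and (c), the kernel has degree at most $\deg\sG$, and we apply Lemma \ref{deg} (2).

We show that the maps $\beta$ and $\psi$ of Section \ref{vf} vanish. The sheaf $\bigwedge^2\sG$ is either zero or a line bundle of positive degree, so $\beta=0$ by (a). If $\sG$ has rank one, then $\sG^{\otimes p}$ has positive degree, so $\psi=0$ by (a).

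Suppose that $\sG$ has rank two and $\psi\neq0$. Then $\sQ$ is a line bundle and Lemma \ref{ranktwo} applies. Its case (1) contradicts (c), because
\[
2\deg\sQ-p\deg\sG<\deg\sQ.
\]
Its case (2) contradicts (b), because it gives $p\deg\sL\leq\deg\sQ<0$.

Thus $\sG$ is a $p$-closed foliation. Proposition \ref{fol} now gives $(p-1)\deg\sQ\geq0$, which is a contradiction.
\end{proof}

We can now deduce the main theorem.

\begin{thm}\label{main}
Let $X$ be a smooth projective $F$-split threefold, for instance a globally $F$-regular one, and let $\sO_X(D)\subset\Omega^i_X$ be an invertible subsheaf. Then $D\cdot H^2\leq0$ for every ample divisor $H$, and $\kappa(X,D)\leq0$.
\end{thm}
\begin{proof}
If $i=1$, dualizing gives a nonzero map $T_X\to\sO_X(-D)$. By Lemma \ref{deg} (2), its kernel has degree at least $\deg T_X+D\cdot H^2$, so $D\cdot H^2\leq0$ by Theorem \ref{key}. If $i=2$, the isomorphism $\Omega^2_X\cong T_X\otimes\sO_X(K_X)$ makes $\sO_X(D-K_X)$ a subsheaf of $T_X$ of degree $\deg T_X+D\cdot H^2$, and we conclude in the same way. If $i=0$ or $3$, then $\Omega_X^i$ is itself a line bundle of nonpositive degree.

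A nonzero effective divisor has positive intersection number with $H^2$. Hence, for each $m>0$, either $\sO_X(mD)$ has no nonzero section or it is trivial. Therefore $\kappa(X,D)\leq0$.
\end{proof}

\begin{rem}
The bound in Theorem \ref{main} is attained by $\sO_X\subset\Omega_X$ on an ordinary abelian threefold. Since the proof takes place on big open subsets, it also applies to Weil divisorial subsheaves of $\Omega_X^{[i]}$ on a normal projective $F$-split threefold. For surfaces, only the rank one case of Theorem \ref{key} occurs. This recovers the theorem on $F$-split surfaces in \cite[Section 3]{Kaw21} without the classification of surfaces.
\end{rem}

\end{document}
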